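# Eventually dendric shifts are the codings of interval exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolce and Perrin proved that the class of eventually dendric shifts is closed under conjugacy and under complete bifix decoding. We determine this class. A minimal shift is eventually dendric if and only if it is the coding of an interval exchange by a step function. A general eventually dendric shift is such a coding together with finitely many asymptotic orbits. We also characterize the class by the finite generation of two modules. It follows, with no minimality assumption, that the class is closed under zero-dimensional factors, under non-erasing morphisms, and under decoding by arbitrary finite codes.

## 1. Introduction

A *shift* is a nonempty closed set $X\subset A^{\mathbb Z}$, with $A$ finite, such that $SX=X$, where $S$ is the shift map. We write $L(X)$ for its language, $L_n=L_n(X)$ for its words of length $n$, and $p(n)=|L_n|$.

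For $w\in L(X)$ and $n\ge1$, the *extension graph* $\mathcal E_n(w)$ is the bipartite graph with left vertices the words $uw\in L(X)$, right vertices the words $wv\in L(X)$, and edges the words $uwv\in L(X)$, where $|u|=|v|=n$. Put $\mathcal E(w)=\mathcal E_1(w)$. The shift is *eventually dendric with threshold $m$* if $\mathcal E(w)$ is a tree whenever $|w|\ge m$. In that case $p(n+1)-p(n)$ has a constant value $s$ for $n\ge m$, called the *slope*.

An *interval exchange* is a bijection $T$ of $[0,1)$ that is a translation on each piece of a finite partition into intervals $[a,b)$. A *step function* $c:[0,1)\to A$ is a function that is constant on the pieces of some finite partition into intervals $[a,b)$. Put
$$\kappa(z)=(c(T^iz))_{i\in\mathbb Z},\qquad X(T,c)=\overline{\kappa([0,1))}.$$
The shift $X(T,c)$ is a *natural coding* if each nonempty level set of $c$ is an interval on which $T$ is a translation.

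### Previous results

Dolce and Perrin [DP] proved closure under conjugacy and under complete bifix decoding, and asked whether the class is closed under factors. Gheeraert and Leroy [GL, Proposition 19] proved closure under return morphisms, and Gheeraert [G, Section 6] asked about arbitrary morphisms.

Espinoza and Leroy [EL] have announced work on factors of *minimal* dendric shifts. I understand it to include closure under symbolic factors in the minimal case. I have not seen their proof, and I claim no priority for that case.

Natural codings of interval exchanges are basic examples of eventually dendric shifts. In the other direction, interval exchange models were known for special families: the Tribonacci and ternary Arnoux–Rauzy shifts [AY, AR, ACFH], and certain substitution shifts [CM]. The idea of following the contour of a tree appears in [CM] in that self-similar setting. To my knowledge there was no general converse, even for dendric shifts.

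### New results

Call $X$ a *finite enlargement* of a shift $M$ if $X$ is the union of $M$ and the orbits of finitely many sequences, each of which agrees with a point of $M$ on some left half-line and with a point of $M$ on some right half-line. Such a set is automatically closed.

**Theorem 1 (classification).**

(a) For a minimal shift $X$, the following are equivalent:

- $X$ is eventually dendric;
- $X=X(T,c)$ for an interval exchange $T$ and a step function $c$;
- $X$ is a factor of a natural coding of an interval exchange.

If $X$ is infinite, $T$ can be chosen minimal.

(b) An arbitrary shift is eventually dendric if and only if it is a finite enlargement of some $X(T,c)$.

The main step is a quantitative realization theorem, valid for every invariant measure.

**Theorem 2 (realization).** Let $X$ be eventually dendric with threshold $m\ge1$ and slope $s$. Let $\mu$ be an invariant probability measure on $X$. There are an exchange $T$ of at most
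$$K=8s^2+14s+2p(m)$$
intervals and a function $c$, constant on each of them, such that:

1. $\kappa$ sends Lebesgue measure to $\mu$, and $X(T,c)=\operatorname{supp}\mu$;
2. all but countably many points of $X$ have at most two preimages under $\kappa$.

If $X$ is infinite and minimal and $\mu$ is ergodic, $T$ can be chosen minimal.

The other direction rests on an algebraic characterization. For an interval $I\subset\mathbb Z$, let $V_I=V_I(X)$ be the space of functions $X\to\mathbb Q$ that depend on finitely many coordinates, all in $I$. Put $tf=f\circ S$, so that $tV_I=V_{I+1}$.

**Theorem 3 (modules and factors).** A shift is eventually dendric if and only if $V_{[0,\infty)}$ is finitely generated over $\mathbb Q[t]$ and $V_{(-\infty,0]}$ is finitely generated over $\mathbb Q[t^{-1}]$.

Consequently, every shift that is a factor of an eventually dendric shift is eventually dendric. Moreover, any homeomorphism of a zero-dimensional compact metric space that is a factor of an eventually dendric shift is conjugate to a shift.

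**Theorem 4 (morphisms and codes).** Let $\varphi:B^*\to A^*$ be a non-erasing morphism, with $A$ and $B$ finite.

(a) If $Y\subset B^{\mathbb Z}$ is eventually dendric, so is $\{S^k\varphi(y):y\in Y,\ k\in\mathbb Z\}$.

(b) If $\varphi$ is injective and $X\subset A^{\mathbb Z}$ is eventually dendric, then $\{y\in B^{\mathbb Z}:\varphi(y)\in X\}$ is empty or eventually dendric.

Theorem 3 replaces conjugacies in the first main theorem of [DP] by arbitrary factor maps. Theorem 4(b) removes both "complete" and "bifix" from the second, although it does not keep the threshold. Theorem 2 also gives the following application.

**Corollary 5.** Lebesgue-almost every translation of the torus $\mathbb T^2$ is a measure-theoretic factor of a minimal exchange of at most $66$ intervals. After discarding null sets, the factor map is at most two-to-one.

## 2. Extension graphs and linear algebra

Let $\ell(w)$, $r(w)$ and $e(w)$ be the numbers of left vertices, right vertices and edges of $\mathcal E(w)$. Put $s_n=p(n+1)-p(n)$. Counting words gives
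$$s_n=\sum_{w\in L_n}(\ell(w)-1)=\sum_{w\in L_n}(r(w)-1),\qquad s_{n+1}-s_n=\sum_{w\in L_n}\bigl(e(w)-\ell(w)-r(w)+1\bigr).\tag{1}$$
If $\mathcal E(w)$ is a tree, then $e(w)=\ell(w)+r(w)-1$, that is,
$$r(w)-1=\sum_{a\in A:\ aw\in L(X)}(r(aw)-1).\tag{2}$$

The three lemmas of this section are essentially known. The tree property in Lemma 8 is in [DP], and linear relations between cylinder functions of dendric shifts are used in [BC].

**Lemma 6.** If $\mathcal E(w)$ is a forest for all long enough $w$, then $X$ is eventually dendric. In particular, a shift contained in an eventually dendric shift is eventually dendric.

*Proof.* A forest with $k$ components contributes $1-k$ to the last sum in (1). So the nonnegative integers $s_n$ are eventually nonincreasing, hence eventually constant. From then on, every $k$ equals $1$. ∎

**Lemma 7.** The graphs $\mathcal E_n(w)$, $w\in L_k$, are all forests if and only if
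$$V_{[0,2n+k)}=V_{[0,n+k)}+V_{[n,2n+k)}.$$

*Proof.* Consider the disjoint union of these graphs. The equality says that every function on the edges is a function of the left endpoint plus a function of the right endpoint. The corresponding linear map from vertex functions to edge functions has a kernel whose dimension is the number of components. So it is onto exactly when the number of edges equals the number of vertices minus the number of components. This characterizes forests. ∎

**Lemma 8.** If $X$ is eventually dendric with threshold $m$, then
$$V_{[0,j]}=\sum_{i=0}^{j-m}t^iV_{[0,m]}\qquad(j\ge m),\tag{3}$$
and $\mathcal E_n(w)$ is a tree for all $n\ge 1$ and $|w|\ge m$.

*Proof.* Lemma 7 gives $V_{[0,j]}=V_{[0,j-1]}+V_{[1,j]}$ for $j>m$, and (3) follows by induction.

Let $k\ge m$. Every interval $[i,i+m]\subset[0,2n+k)$ lies in $[0,n+k)$ or in $[n,2n+k)$. By (3) and Lemma 7, the graphs $\mathcal E_n(w)$, $w\in L_k$, are forests. Since $p$ is affine on $[m,\infty)$, they have $2p(n+k)-p(2n+k)=p(k)$ components in total. So each is connected. ∎

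## 3. Proof of Theorem 3

If $X$ is eventually dendric, (3) and its translates show that $V_{[0,m]}$ generates $V_{[0,\infty)}$ and that $V_{[-m,0]}$ generates $V_{(-\infty,0]}$.

Conversely, suppose both modules are finitely generated. Choose $m$ so that they have generators in $U=V_{[0,m]}$ and in $t^{-m}U$ respectively. Consider the finitely generated free module
$$F=\mathbb Q[t,t^{-1}]\otimes_{\mathbb Q}U$$
and the module map $\varepsilon:F\to V_{\mathbb Z}$ given by $\varepsilon(t^i\otimes f)=t^if$. Write $F_I=\bigoplus_{i\in I}t^i\otimes U$. By the choice of $m$,
$$\varepsilon(F_{[0,\infty)})=V_{[0,\infty)},\qquad \varepsilon(F_{(-\infty,k]})=V_{(-\infty,k+m]}.$$

The ring $\mathbb Q[t,t^{-1}]$ is Noetherian, so $\ker\varepsilon$ is finitely generated. Hence there is $D\ge1$ such that $\ker\varepsilon$ is spanned over $\mathbb Q$ by elements each lying in some $F_{[j,j+D]}$.

Let $k\ge D$ and $f\in V_{[0,k+m]}$. Write $f=\varepsilon(a)=\varepsilon(b)$ with $a\in F_{[0,\infty)}$ and $b\in F_{(-\infty,k]}$. Every interval $[j,j+D]$ lies in $[0,\infty)$ or in $(-\infty,k]$. Therefore
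$$a-b=d^++d^-,\qquad d^+\in F_{[0,\infty)}\cap\ker\varepsilon,\quad d^-\in F_{(-\infty,k]}\cap\ker\varepsilon.$$
The element $a-d^+=b+d^-$ lies in $F_{[0,k]}$ and is mapped to $f$. Thus
$$V_{[0,k+m]}=\sum_{i=0}^kt^iU\subset V_{[0,k+m-1]}+V_{[1,k+m]}\qquad(k\ge D).$$
By Lemmas 7 and 6, $X$ is eventually dendric.

Now let $X$ be eventually dendric and let $\pi:X\to Y$ be a factor map onto a shift. It is a sliding block code, of some radius $d$. The map $f\mapsto f\circ\pi$ embeds $V_{[0,\infty)}(Y)$ as a submodule of $t^{-d}V_{[0,\infty)}(X)$, and $V_{(-\infty,0]}(Y)$ as a submodule of $t^dV_{(-\infty,0]}(X)$. The rings $\mathbb Q[t]$ and $\mathbb Q[t^{-1}]$ are Noetherian, so both submodules are finitely generated. Hence $Y$ is eventually dendric.

Finally, let $Y$ be any zero-dimensional factor. Its locally constant rational functions separate points and form a $\mathbb Q[t,t^{-1}]$-submodule of the finitely generated module $V_{\mathbb Z}(X)$. Let $f_1,\dots,f_k$ generate this submodule. Their translates separate points, so coding orbits by the finite-valued function $(f_1,\dots,f_k)$ conjugates $Y$ to a shift. ∎

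**Corollary 9.** Every $X(T,c)$ is eventually dendric.

*Proof.* Taking a common refinement of the partitions for $T$ and $c$ shows that $X(T,c)$ is a factor of a natural coding. By Theorem 3 it suffices to treat a natural coding, where the argument is classical.

Let the intervals be $I_a$. The points whose itinerary begins with a given nonempty word $w$ form an interval $I_w$, on which $T^{|w|}$ is a translation. The nonempty sets $I_w\cap TI_a$ and the nonempty sets $I_{wb}$ form two partitions of $I_w$ into intervals, and $\mathcal E(w)$ is their intersection graph.

Suppose this graph has a cycle, and take an interval $J$ on it with least right endpoint. Its two neighbours on the cycle are disjoint and both meet $J$. So one of them ends strictly before $J$ does, a contradiction. Now apply Lemma 6. ∎

## 4. Proof of Theorem 2

For each $n$ we construct an exchange of at most $K$ intervals whose coding has the same law as $\mu$ on the window $[-n,n]$. We then pass to a limit.

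### 4.1. The contour order

Fix an order on $A$ and an integer $n\ge1$. Put $N=n+m$ and $W=L_{2n+m}$. By Lemma 8, $W$ is the edge set of the disjoint union of the trees $\mathcal E_n(w)$, $w\in L_m$.

At a left vertex $uw$, order the edges $uwv$ lexicographically by $v$. At a right vertex $wv$, order them lexicographically by the reversal of $u$. Let $\alpha$ be the permutation of $W$ that sends each edge to the next edge at its left vertex, the last going to the first. Define $\beta$ in the same way at right vertices, and put $\gamma=\beta\alpha$.

These cyclic orders make each tree a plane tree. Its *contour walk* always leaves a vertex by the edge following the one by which it arrived. This closed walk traverses each edge exactly once in each direction. The edges traversed from right to left are, successively, $e,\gamma e,\gamma^2e,\dots$. So $\gamma$ has exactly $p(m)$ cycles, one for each tree.

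List $W$ by writing these cycles one after another, each from an arbitrary starting point. We call this the *contour list*. The last word of each cycle is called *final*.

**Lemma 10.** Let $0\le k<n$, and let $g\ne g'$ be words in $L_{2k+m}$. The contour list has no subsequence of four words whose central factors of length $2k+m$ are $g,g',g,g'$.

*Proof.* Let $H_g$ be the subgraph formed by the edges with central factor $g$. It is isomorphic to $\mathcal E_{n-k}(g)$, so it is connected. If $H_g$ and $H_{g'}$ lie in different trees, the claim is clear. Suppose they lie in the same tree.

At each vertex of $H_g$, the edges of $H_g$ form an interval of the lexicographic order. So the other edges at that vertex are cyclically consecutive. Delete the edges of $H_g$ from the tree. Each remaining component meets $H_g$ in exactly one vertex, at which its edges are cyclically consecutive. The closed contour walk therefore traverses that component in one uninterrupted stretch.

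The connected graph $H_{g'}$ lies in one such component. Hence its edges lie in an arc of the $\gamma$-cycle that contains no edge of $H_g$. ∎

### 4.2. The contour order almost commutes with the shift

Let $\widehat W=L_{2n+m+1}$. Define permutations $\hat\alpha,\hat\beta$ and $\hat\gamma=\hat\beta\hat\alpha$ of $\widehat W$ as above, with $m+1$ in place of $m$. Let $P,Q:\widehat W\to W$ delete the last and the first letter respectively. Both are onto, and $|\widehat W|-|W|=s$.

For a word $y$, put $R(y)=\{v\in A^n:yv\in L(X)\}$.

**Lemma 11.** Let $z\in L_N$. For all letters $a$ with $az\in L(X)$, with at most one exception, $|R(az)|\le2s+1$.

*Proof.* Write $z=z_1\cdots z_N$. Suppose $az$ has a period $i\le n/2$ and $bz$ has a period $j\le n/2$. Since $i+j\le N$, we get $a=z_i=z_{i+j}=z_j=b$. So it suffices to bound $|R(y)|$ when $y=az$ has no period at most $n/2$.

Count the leaves of the tree of right extensions of $y$, and then apply (2) repeatedly:
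$$|R(y)|-1=\sum_{\substack{|v|<n\\ yv\in L(X)}}(r(yv)-1)=\sum_{g\in L_{|y|+n-1}}(r(g)-1)\,|g|_y.$$
Here $|g|_y$ is the number of occurrences of $y$ in $g$. These occurrences start among the first $n$ positions of $g$. Three of them would give $y$ a period at most $n/2$, so $|g|_y\le2$. By (1), the last sum is at most $2s$. ∎

For maps on $\widehat W$, write $f\approx_k g$ if they differ at no more than $k$ points. This relation is preserved by composing on the left with any map, and on the right with a permutation.

**Lemma 12.** We have $P\hat\gamma\approx_{4s^2+5s}\gamma P$ and $Q\hat\gamma\approx_{4s^2+5s}\gamma Q$.

*Proof.* **Step 1: $P\hat\alpha\approx_{3s}\alpha P$.** Let $\alpha'$ be the permutation of $\widehat W$ that cyclically permutes, in lexicographic order, the words with a given prefix $z$ of length $N$.

The ordered class of $z$ is the concatenation of the $r(z)$ ordered classes of $\hat\alpha$ with prefixes $zb$. So $\alpha'$ and $\hat\alpha$ can differ only at the last elements of these smaller classes, and only if $r(z)\ge2$. Since $r(z)\le2(r(z)-1)$ in that case, (1) gives $\hat\alpha\approx_{2s}\alpha'$.

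The map $P$ is an order-preserving surjection from the class of $z$ in $\widehat W$ onto the class of $z$ in $W$. Thus $P\alpha'f=\alpha Pf$ whenever $f$ is the largest element of its $P$-fibre. Exactly $s$ words are not largest in their fibre. So $P\alpha'\approx_s\alpha P$, which completes Step 1.

**Step 2: $Q\hat\alpha\approx_{4s^2+2s}\alpha Q$.** Write an element of $\widehat W$ as $azv$ with $|z|=N$. The two maps agree at it exactly when $v$ has the same cyclic successor in $R(az)$ as in $R(z)=\bigcup_bR(bz)$.

Fix $z$. Choose a left extension $a_0$ such that the bound of Lemma 11 holds for all the others, and put
$$d_z=\sum_{a\ne a_0}|R(az)|\le(\ell(z)-1)(2s+1).$$
There are at most $d_z$ disagreements with $a\ne a_0$. A disagreement with $a=a_0$ forces the successor of $v$ in $R(z)$ to lie outside $R(a_0z)$. So there are at most $|R(z)\setminus R(a_0z)|\le d_z$ of those. Summing over $z$ gives at most $2s(2s+1)$ disagreements.

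**Step 3.** Reversing all words exchanges $\alpha$ with $\beta$ and $P$ with $Q$. Hence $Q\hat\beta\approx_{3s}\beta Q$ and $P\hat\beta\approx_{4s^2+2s}\beta P$. Therefore
$$P\hat\beta\hat\alpha\approx_{4s^2+2s}\beta P\hat\alpha\approx_{3s}\beta\alpha P,\qquad Q\hat\beta\hat\alpha\approx_{3s}\beta Q\hat\alpha\approx_{4s^2+2s}\beta\alpha Q.\qquad∎$$

### 4.3. The approximating exchanges

Write $\mu[e]$ for the measure of the cylinder of a word $e$. Partition $[0,1)$ into half-open intervals $J_e$ of length $\mu[e]$, for $e\in W$, in the order of the contour list. Empty intervals are allowed. Index each word as $e=e_{-n}\cdots e_{n+m-1}$, and let $c_n=e_0$ on $J_e$.

Replace each $e$ in the contour list by the elements of $P^{-1}(e)$, in any order. This gives a list of $\widehat W$, the *$P$-list*. Define the *$Q$-list* in the same way. Laying out intervals of lengths $\mu[f]$ according to these two lists gives partitions $(J^P_f)$ and $(J^Q_f)$ of $[0,1)$. By invariance of $\mu$, we have $J_f^P\subset J_{Pf}$ and $J_f^Q\subset J_{Qf}$.

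Let $T_n$ be the interval exchange that translates $J_f^P$ onto $J_f^Q$ for every $f\in\widehat W$.

If $z\in J_e$ and $T_nz\in J_{e'}$, then $e=Pf$ and $e'=Qf$ for some $f$. So $e'_i=e_{i+1}$ wherever both are defined. Iterating in both directions gives
$$c_n(T_n^iz)=e_i\qquad(z\in J_e,\ -n\le i<n+m).\tag{4}$$
In particular, on the window $[-n,n]$, the coding of Lebesgue measure has the same law as $\mu$.

Call $f\in\widehat W$ *good* if:

1. $P\hat\gamma f=\gamma Pf$ and $Q\hat\gamma f=\gamma Qf$;
2. in both lists, $f$ is last in its fibre and $\hat\gamma f$ is first in its fibre;
3. neither $Pf$ nor $Qf$ is final.

By Lemma 12, at most $8s^2+10s$ words fail condition 1. At most $4s$ fail condition 2. Among those satisfying condition 2, at most $2p(m)$ fail condition 3. So at most $K$ words are not good, and the last word of the $P$-list is one of them.

If $f$ is good, then $\hat\gamma f$ immediately follows $f$ in both lists. Moreover, $Pf$ and $P\hat\gamma f$ belong to the same tree, so they have the same letter at position $0$.

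Cut the $P$-list after every word that is not good. This gives at most $K$ blocks, each of which also occurs as a block of the $Q$-list. Thus **$T_n$ exchanges at most $K$ intervals, and $c_n$ is constant on each of them.**

### 4.4. The limit

Adding empty intervals if necessary, describe $(T_n,c_n)$ by $K$ lengths, a permutation of $K$ symbols, and $K$ labels. Pass to a subsequence along which the permutation and labels are constant and the lengths converge. The limiting data define $T$ and $c$.

Let $\Omega$ be the set of points whose $T$-orbit avoids the endpoints of the limiting intervals. Its complement is countable. For $z\in\Omega$, every $T^iz$ is interior both to an exchanged interval and to the image of one. Induction on $|i|$ then shows that, along the subsequence, $T_n^iz\to T^iz$ and
$$c_n(T_n^iz)=c(T^iz)\quad\text{for all large }n.\tag{5}$$

By (4), (5) and dominated convergence, $\kappa$ sends Lebesgue measure to $\mu$. The preimage of a cylinder under $\kappa$ is a finite union of half-open intervals, so it is empty or has positive measure. Hence $X(T,c)=\operatorname{supp}\mu$. This proves assertion 1.

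There are no four points of $\Omega$ whose codings, from left to right, are $x,x',x,x'$ with $x\ne x'$. Indeed, choose $k$ such that $x$ and $x'$ differ on $[-k,k+m)$. For large $n$, (4) and (5) would contradict Lemma 10.

For each $x$ with at least three preimages in $\Omega$, choose three of them and two rationals with
$$z_1<q<z_2<q'<z_3.$$
Suppose $x'\ne x$, with chosen preimages $z_i'$, receives the same pair $(q,q')$. By symmetry assume $z_2<z_2'$. Then $z_1'<z_2<z_2'<z_3$ have alternating codings, which is impossible. So there are only countably many such $x$. Since the complement of $\Omega$ is countable, assertion 2 follows.

Finally, suppose $X$ is infinite and minimal and $\mu$ is ergodic. We use the classical decomposition theorem (see [KH, §14.5]): $[0,1)$ splits into finitely many $T$-invariant sets, each a finite union of half-open intervals, on each of which $T$ is periodic or minimal.

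Take one such set $C$. The image under $\kappa$ of normalized Lebesgue measure on $C$ is invariant and absolutely continuous with respect to $\mu$, so it equals $\mu$. Since $X$ has no periodic points, $T|_C$ is minimal. Close the gaps of $C$ and rescale to length one. The trace on $C$ of each exchanged interval becomes a single interval, on which the new map is a translation because $C$ is invariant. So the number of intervals does not increase, and assertions 1 and 2 still hold. ∎

**Proof of Corollary 5.** By [BST, Theorem A and Corollary C], almost every translation of $\mathbb T^2$ is measurably conjugate to a uniquely ergodic Cassaigne–Selmer shift of complexity $2n+1$. By [CLL], the Cassaigne–Selmer shifts of complexity $2n+1$ are minimal and dendric. Apply Theorem 2 with $m=1$, $s=2$ and $p(1)=3$, which gives $K=66$. ∎

## 5. Proof of Theorem 1

**Lemma 13.** A finite enlargement $X$ of an eventually dendric shift $M$ is eventually dendric.

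*Proof.* In each added sequence, choose a nonempty finite block outside which both tails agree with points of $M$. Replace the letters of these blocks by new letters, all distinct. This gives a finite enlargement $X'$ of $M$ that factors onto $X$.

A word containing a new letter has only one two-sided extension, so its extension graph is a single edge. Any other nonempty word $w$ lies in $L(M)$. Suppose $awb\in L(X')\setminus L(M)$. Then exactly one of $a,b$ is new, and the corresponding vertex is a leaf attached to a vertex of $\mathcal E_M(w)$. So $\mathcal E_{X'}(w)$ is a tree whenever $\mathcal E_M(w)$ is. Thus $X'$ is eventually dendric, and so is $X$ by Theorem 3. ∎

**Proposition 14.** An eventually dendric shift $X$ has finitely many minimal subshifts, and is a finite enlargement of their union $M$.

*Proof.* Let $M_1,\dots,M_k$ be distinct minimal subshifts. They are disjoint, so the restriction map $V_{\mathbb Z}(X)\to\bigoplus_iV_{\mathbb Z}(M_i)$ is onto. The constant $1$ is not of the form $f\circ S-f$ with $f$ bounded, so $V_{\mathbb Z}(M_i)\ne(t-1)V_{\mathbb Z}(M_i)$. Hence
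$$k\le\dim V_{\mathbb Z}(X)/(t-1)V_{\mathbb Z}(X),$$
and this dimension is finite by Theorem 3. So $M$ is a shift, and it is eventually dendric by Lemma 6. Let $m$ be a threshold for both $X$ and $M$.

Call the words of $L_{m+1}(X)\setminus L(M)$ *defects*. A word of $L(X)$ of length at least $m+1$ that contains no defect lies in $L(M)$. This follows by induction on the length. Indeed, suppose $|w|\ge m$, $aw,wb\in L(M)$ and $awb\in L(X)\setminus L(M)$. Adding the edge $awb$ to the tree $\mathcal E_M(w)$ would create a cycle in $\mathcal E_X(w)$.

For $n\ge m+2$, let $\lambda_n$ count the words of $L_n(X)$ whose only occurrence of a defect is as a prefix. Let $\rho_n$ count those whose only occurrence is as a suffix. Let $\delta_n$ count those with exactly two occurrences, as a prefix and as a suffix.

For $w\in L_{n-1}(M)$, the graph $\mathcal E_M(w)$ is a subtree of the tree $\mathcal E_X(w)$. So there are as many vertices as edges outside it. Summing over $w$ gives
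$$\lambda_n+\rho_n=\lambda_{n+1}+\rho_{n+1}+\delta_{n+1}.$$
Therefore $\lambda_n$ and $\rho_n$ are bounded, and $\delta_n=0$ for large $n$. In particular, the distance between consecutive defects in points of $X$ is uniformly bounded.

The distance between any two defects in a point is then also uniformly bounded. Otherwise compactness would give a point in which defects occur with bounded gaps along all of $\mathbb Z$. A minimal subshift in its orbit closure would contain a defect, which is impossible.

Let $x\in X\setminus M$, shifted so that its first defect starts at $0$. Its last defect starts at a bounded position $j$. Since $\lambda_n$ is bounded, there are finitely many possibilities for $x_{[j,\infty)}$. Since $\rho_n$ is bounded, there are finitely many for $x_{(-\infty,m]}$. Hence $X\setminus M$ consists of finitely many orbits.

The tails $x_{(-\infty,0)}$ and $x_{(j,\infty)}$ contain no defect. All their factors thus lie in $L(M)$, and by compactness they extend to points of $M$. ∎

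*Proof of Theorem 1.* (a) If $X$ is minimal and eventually dendric, apply Theorem 2 to an ergodic measure, which has full support. This gives $X=X(T,c)$, with $T$ minimal when $X$ is infinite. Every $X(T,c)$ is a factor of a natural coding. Every shift that is a factor of a natural coding is eventually dendric, by Corollary 9 and Theorem 3.

(b) Let $X$ be eventually dendric. By Proposition 14, we can average one invariant measure from each minimal subshift to get a measure with support $M$. Theorem 2 gives $M=X(T,c)$, and $X$ is a finite enlargement of $M$. The converse follows from Corollary 9 and Lemma 13. ∎

## 6. Proof of Theorem 4

**Proposition 15.** Let $X\subset A^{\mathbb Z}$ be eventually dendric, and let $G$ be a finite directed graph with edges labelled in $A$. Suppose each $x\in X$ labels only finitely many bi-infinite paths, called its *lifts*. Then the set $Z$ of all lifts of points of $X$ is empty or eventually dendric.

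*Proof.* Assume $Z\ne\emptyset$. Let $M$ be as in Proposition 14, and let $Z_M$ be the set of lifts of points of $M$. It is nonempty, since the image of $Z$ in $X$ contains a minimal subshift.

We first find $N$ with the following property.

> $(*)$ If $wv\in L(M)$ and $|w|\ge N$, every vertex that begins a path labelled $w$ also begins a path labelled $wv$. The symmetric statement holds for $vw\in L(M)$ and ends of paths.

Let $h(w)$ be the relation on vertices given by paths labelled $w$. These relations form a finite monoid $\mathcal M$. For a minimal subshift $M_i$, choose $u\in L(M_i)$ minimizing $|h(u)\mathcal M|$. Since $h(u_1uu_2)\mathcal M\subset h(u_1)h(u)\mathcal M$, every word of $L(M_i)$ containing $u$ also attains the minimum. By minimality, this includes all long words.

So for $wv\in L(M_i)$ with $w$ long, the inclusion $h(wv)\mathcal M\subset h(w)\mathcal M$ is an equality. Then $h(w)\in h(wv)\mathcal M$, and the domain of $h(w)$ is contained in that of $h(wv)$. There are finitely many $M_i$, so this argument and its mirror image prove $(*)$.

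For $x\in M$, let $H(x)$ be the set of edges occurring at position $0$ in lifts of $x$. By $(*)$ and König's lemma, $H(x)$ depends only on $x_{[-N,N]}$.

Distinct edges of $H(x)$ have distinct sources. Suppose not. Since $x$ is recurrent, $H(S^ix)=H(x)$ for infinitely many $i$. For each such $i$, splicing paths gives two lifts of $x$ whose first disagreement is at $i$. This is impossible with finitely many lifts. Symmetrically, distinct edges of $H(x)$ have distinct targets.

Recode $Z_M$ by the conjugacy $z\mapsto(z_i,x_{[i-N,i+N]})_{i\in\mathbb Z}$, where $x$ is the label of $z$. A word $\tilde w$ of length $k\ge1$ in the recoded shift determines a word $w\in L_{k+2N}(M)$. By the two preceding paragraphs, each $awb\in L(M)$ comes from exactly one two-sided extension of $\tilde w$. Its new left letter depends only on $a$ and $\tilde w$, and its new right letter only on $b$ and $\tilde w$. Hence $\mathcal E(\tilde w)\cong\mathcal E_M(w)$. So the recoded shift, and with it $Z_M$, is eventually dendric.

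The set $Z\setminus Z_M$ consists of finitely many orbits, because $X\setminus M$ does and each point has finitely many lifts. Let $z\in Z\setminus Z_M$. Its label agrees with some $x'\in M$ on a half-line $[j,\infty)$. By $(*)$ and König's lemma, the source of $z_{j+N}$ ends a left-infinite path labelled $x'_{(-\infty,j+N)}$. So $z$ agrees with a lift of $x'$ on $[j+N,\infty)$. The same holds on the left. Thus $Z$ is a finite enlargement of $Z_M$, and Lemma 13 applies. ∎

*Proof of Theorem 4.* For a shift $Y\subset B^{\mathbb Z}$, let $\widetilde Y$ be the shift generated by replacing each letter $b$ with the word $(b,1)\cdots(b,|\varphi(b)|)$.

A nonempty word of $\widetilde Y$ that starts or ends strictly inside such a block has a unique extension on that side, so its extension graph is a star. Every other nonempty word comes from a word of $L(Y)$ with an isomorphic extension graph. Thus $Y$ is eventually dendric if and only if $\widetilde Y$ is.

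(a) The shift in the statement is the factor of $\widetilde Y$ obtained by sending $(b,i)$ to the $i$-th letter of $\varphi(b)$. Apply Theorem 3.

(b) Let $Y=\{y:\varphi(y)\in X\}$. Let $G$ have a central vertex and, for each $b\in B$, a separate circuit through it with edges $(b,i)$ spelling $\varphi(b)$. The lifts of points of $X$ form exactly $\widetilde Y$.

Two finite paths in $G$ with the same endpoints and the same label coincide. To see this, complete them in the same way to closed paths at the central vertex and use the injectivity of $\varphi$. So if $G$ has $d$ vertices, every sequence has at most $d^2$ lifts. Apply Proposition 15. ∎
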